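\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\title[A short proof of logarithmic bounds of moments]{A short proof of logarithmic bounds of moments for long range operators on $\mathbb{Z}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum dynamics, long range operators, Green's function, sublinear bound, barrier.}
\subjclass[2020]{81Q10 (primary); 35Q41, 35J10 (secondary)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of W.~Liu's theorem that a sublinear bound on the number of bad boxes forces at most power-logarithmic growth of the moments of a long range operator on $\Z^d$. The multi-scale analysis is replaced by the pigeonhole principle and two applications of the resolvent identity. The proof also removes the $\varepsilon$ loss in the exponent.
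\end{abstract}

\maketitle

\section{Introduction}

This note concerns the speed at which a wave packet on $\Z^d$ can spread under a Hamiltonian with exponentially decaying hopping. Given a bounded self-adjoint operator $H$ on $\ell^2(\Z^d)$, a compactly supported state $\phi$ and $p>0$, we measure the spreading by the moment
\begin{equation*}
\langle|X_H|_{\phi}^p\rangle(t)=\sum_{n\in\Z^d}|n|^p\,|(e^{-itH}\phi)(n)|^2
\end{equation*}
and by its time average
\begin{equation*}
\langle|\tilde X_H|_{\phi}^p\rangle(T)=\frac2T\int_0^\infty e^{-2t/T}\langle|X_H|_{\phi}^p\rangle(t)\,dt .
\end{equation*}

For quasi-periodic operators one looks for upper bounds that hold at every phase. For Schr\"odinger operators on $\Z$, transfer matrix methods give sub-polynomial bounds (Damanik and Tcheremchantsev \cite{DT07,DT08}) and power-logarithmic bounds (Jitomirskaya and Powell \cite{JP22}). Logarithmic growth can indeed occur, as Liu and Wang have shown \cite{LW26}. For long range operators on $\Z$, Jitomirskaya and Liu \cite{JL21} observed that a single interval on which the Green's function decays acts as a barrier, and deduced sub-polynomial bounds. Bradshaw, de Jong, Liu, Wang, Wang and Yang \cite{BJL25} obtained power-logarithmic bounds for the averaged moments from the same mechanism.

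In higher dimension a single box is not a barrier, and other methods have been used. Shamis and Sodin \cite{SS23} combined large deviation estimates with complex analysis. Liu \cite{Liu23} proved that a sublinear bound on the number of bad boxes implies an explicit power-logarithmic bound; see \cite{LPW24,LPT25} for later applications. His proof rests on a multi-scale theorem from \cite{Liu22}, which extends work of Bourgain, Goldstein and Schlag \cite{BGS}. That theorem turns the sublinear bound into exponential decay of the Green's function of a large region.

We prove Liu's theorem without it. The reason this is possible is that stretched exponential decay is enough for the dynamics. Let $u=(H-z)^{-1}\phi$, let $n$ be a distant site, and let $M\sim|n|^\xi$ be the size of the boxes. The argument has three steps.
\begin{enumerate}
\item There are fewer disjoint bad cubes than well separated shells of thickness $M$ around $n$. So in one of these shells every site is the center of a good cube.
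\item The resolvent identity for those cubes shows that $u=O(e^{-cM})$ on the shell.
\item The resolvent identity for the cube enclosed by the shell shows that $u(n)=O(e^{-cM})$.
\end{enumerate}
Resonances cost only a factor $(\Im z)^{-3}$. For $\Im z\sim1/t$ this factor is overcome once $|n|\geq C(\ln t)^{1/\xi}$, which is the desired bound.

We close by comparing with earlier proofs. The idea of a barrier, exploited through repeated resolvent identities and the trivial bound $(\Im z)^{-1}$, is due to Jitomirskaya and Liu \cite{JL21}. The resolvent identity on a region around $n$ is also used in \cite{Liu23}. Annuli free of bad boxes are a standard device of multi-scale analysis \cite{FS83,vDK89,BGS}, and the contour integral that leads from the resolvent to the dynamics comes from \cite{DT08}. The point of this note is that one shell at one scale suffices in every dimension, and that the Green's function of the shell, or of any other union of boxes, never has to be shown to decay. The proof of the main theorem thus involves no induction on scales, no patching of Green's functions and no shapes other than cubes. We do not recover the exponential decay of the Green's function obtained in \cite{Liu23}, but our bounds on the moments are slightly stronger.

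\section{Main results}

The setting is that of \cite{Liu23}. Distances in $\Z^d$ are measured in the norm $|n|=\max_i|n_i|$. The operator $H$ has matrix elements satisfying
\begin{equation}\label{hop}
H(n,n')=\overline{H(n',n)},\qquad |H(n,n')|\leq C_1e^{-c_1|n-n'|}
\end{equation}
with $C_1,c_1>0$. Fix $K$ with $\sigma(H)\subset[-K+1,K-1]$. For $\eta_0>0$ put
\begin{equation*}
\mathcal D=\{E+i\eta:\ |E|\leq K,\ 0<\eta\leq\eta_0\}.
\end{equation*}
Write $R_\Lambda$ for the restriction to $\Lambda\subset\Z^d$, and
\begin{equation*}
G(z)=(H-z)^{-1},\qquad G_\Lambda=G_\Lambda(z)=(R_\Lambda(H-z)R_\Lambda)^{-1}.
\end{equation*}

The family $\mathcal E_N^0$ consists of the cube $[-N,N]^d$ and of the sets obtained from it by deleting a corner $\{n: s_in_i>0\text{ for all }i\in I\}$, where $I\subset\{1,\dots,d\}$ has at least two elements and $s_i=\pm1$. Their translates are the \emph{elementary regions of size $N$}, and form the family $\mathcal E_N$. In particular, the cube
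\begin{equation*}
B(x,N)=\{y\in\Z^d:|y-x|\leq N\}
\end{equation*}
belongs to $\mathcal E_N$.

Fix $0<c_2\leq c_1$. A region $\Lambda\in\mathcal E_N$ is \emph{good} (at $z$) if
\begin{equation}\label{good}
|G_\Lambda(n,n')|\leq e^{-c_2|n-n'|}\quad\text{for all }n,n'\in\Lambda\text{ with }|n-n'|\geq N/10,
\end{equation}
and \emph{bad} otherwise.

\begin{definition}
Let $\varsigma,\xi\in(0,1)$. A region $\Lambda_0\in\mathcal E_N$ has the \emph{sublinear bound property} (at $z$) if every family of pairwise disjoint bad elementary regions of size $\lfloor N^\xi\rfloor$ contained in $\Lambda_0$ has at most $N^{\varsigma-\xi}$ members.
\end{definition}

\begin{theorem}\label{main}
Let $\varsigma,\xi\in(0,1)$ and $\eta_0,N_0>0$. Assume that for each $z\in\mathcal D$ and each $n$ with $|n|\geq N_0$ there is a region $\Lambda_0\in\mathcal E_N$ with the sublinear bound property such that
\begin{equation*}
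\frac{|n|}{100}\leq N\leq\frac{|n|}{10},\qquad n\in\Lambda_0,\qquad \dist(n,\partial\Lambda_0)\geq\frac N5 .
\end{equation*}
Then for every compactly supported $\phi$, every $p>0$ and all $T\geq2$,
\begin{equation}\label{mainbound}
\langle|X_H|_{\phi}^p\rangle(T)+\langle|\tilde X_H|_{\phi}^p\rangle(T)\leq C(\ln T)^{p/\xi},
\end{equation}
where $C$ depends only on $d,p,\phi,K,\varsigma,\xi,\eta_0,c_1,c_2,C_1$ and $N_0$.
\end{theorem}

Given $\varepsilon>0$, the right side of \eqref{mainbound} is at most $(\ln T)^{p/\xi+\varepsilon}$ as soon as $(\ln T)^\varepsilon\geq C$. This is the main theorem of \cite{Liu23} (Theorem 2.2 in the arXiv version).

The boundary $\partial\Lambda_0$ may be taken to be the inner or the outer one. In either case a shortest lattice path from $n$ to a point $x\notin\Lambda_0$ meets it within distance $|x-n|$ of $n$, so
\begin{equation}\label{inside}
\{x:|x-n|<N/5\}\subset\Lambda_0 .
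\end{equation}
This is all we use about the shape of $\Lambda_0$.

In applications one counts bad sites at a much smaller scale. Fix $\sigma\in(0,1)$, and call $\Lambda\in\mathcal E_L$ \emph{strongly good} if it is good and $\|G_\Lambda\|\leq e^{L^\sigma}$. Let $\mathcal B_{N,L}(z)$ be the set of $n\in[-N,N]^d$ such that $n+Q$ fails to be strongly good for some $Q\in\mathcal E_L^0$. The same method gives the following version of \cite[Corollary 2.3]{Liu23}.

\begin{corollary}\label{cor}
Let $0<\delta\leq1$, $0<\theta<1$ and $\eta_0,N_0>0$. Assume that
\begin{equation}\label{sub}
\#\mathcal B_{N,\lfloor N^\theta\rfloor}(z)\leq N^{1-\delta}\quad\text{for all }z\in\mathcal D\text{ and }N\geq N_0 .
\end{equation}
Then for every compactly supported $\phi$, every $p>0$ and all $T\geq2$,
\begin{equation*}
\langle|X_H|_{\phi}^p\rangle(T)+\langle|\tilde X_H|_{\phi}^p\rangle(T)\leq C(\ln T)^{p/\delta},
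\end{equation*}
where $C$ depends only on $d,p,\phi,K,\sigma,\delta,\theta,\eta_0,c_1,c_2,C_1$ and $N_0$.
\end{corollary}

\begin{remark}
In \cite{Liu23}, \eqref{sub} is assumed for arbitrarily small $\theta$, and the exponent is $p/\delta+\varepsilon$. Here one value of $\theta$ is enough. The condition $\delta\leq1$ is no restriction: for $\delta>1$ the set in \eqref{sub} would be empty, although $\|G_\Lambda(z)\|\to\infty$ as $z$ approaches an eigenvalue of $R_\Lambda HR_\Lambda$.
\end{remark}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}

We may assume that $\|\phi\|=1$ and $\eta_0\leq1$. The following conventions are in force.
\begin{itemize}
\item $\supp\phi\subset B(0,K_1)$.
\item For $z=E+i\eta\in\mathcal D$ we write $u=G(z)\phi$.
\item The constants $C,c>0$, which may change from line to line, and the threshold meant by ``large $|n|$'' depend only on the parameters listed in the statement being proved. In particular, they do not depend on $z$.
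\end{itemize}

Since $H$ is self-adjoint,
\begin{equation}\label{triv}
\|G_\Lambda\|\leq\eta^{-1},\qquad \sup_x|u(x)|\leq\eta^{-1}.
\end{equation}
Let $\Lambda$ be a finite set disjoint from $\supp\phi$. Restricting $(H-z)u=\phi$ to $\Lambda$ gives the resolvent identity $R_\Lambda u=-G_\Lambda R_\Lambda HR_{\Z^d\setminus\Lambda}u$. Hence
\begin{equation}\label{res}
|u(x)|\leq C_1\sum_{y\in\Lambda}\sum_{w\notin\Lambda}|G_\Lambda(x,y)|\,e^{-c_1|y-w|}\,|u(w)|,\qquad x\in\Lambda .
\end{equation}
We apply \eqref{res} first to a good cube, and then to an arbitrary cube surrounded by a shell.

\begin{lemma}\label{cube}
If $L\geq1$ and $\Lambda=B(x,L)$ is good and disjoint from $\supp\phi$, then
\begin{equation*}
|u(x)|\leq CL^d(1+\|G_\Lambda\|)\sum_{|w-x|>L}e^{-c_2|w-x|/2}\,|u(w)| .
\end{equation*}
\end{lemma}

\begin{proof}
Let $y\in\Lambda$ and $w\notin\Lambda$, and recall that $c_2\leq c_1$. If $|x-y|\geq L/10$, then \eqref{good} gives $|G_\Lambda(x,y)|e^{-c_1|y-w|}\leq e^{-c_2|w-x|}$. Otherwise $|y-w|\geq|w-x|/2$, and the same product is at most $\|G_\Lambda\|e^{-c_2|w-x|/2}$. Insert these bounds in \eqref{res}.
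\end{proof}

\begin{lemma}\label{shell}
Let $|n|>2K_1$, let $0\leq r\leq|n|/2$ and $M\geq1$ be integers, and let $S=\{x:r<|x-n|\leq r+M\}$. Then
\begin{equation*}
|u(n)|\leq C|n|^d\eta^{-1}\Bigl(\max_S|u|+\eta^{-1}e^{-c_1M/2}\Bigr).
\end{equation*}
\end{lemma}

\begin{proof}
The cube $\Lambda=B(n,r)$ is disjoint from $\supp\phi$. If $y\in\Lambda$ and $w\notin\Lambda$, then $w\in S$ or $|y-w|>M$. In both cases, by \eqref{triv},
\begin{equation*}
e^{-c_1|y-w|}|u(w)|\leq e^{-c_1|y-w|/2}\Bigl(\max_S|u|+\eta^{-1}e^{-c_1M/2}\Bigr).
\end{equation*}
Insert this and $|G_\Lambda(n,y)|\leq\eta^{-1}$ in \eqref{res}.
\end{proof}

The passage from the resolvent to the moments is standard; compare \cite{DT08}. We include a proof, which treats both moments at once.

\begin{lemma}\label{dyn}
Let $0<\gamma\leq1$. Suppose that for all $z\in\mathcal D$ and all large $|n|$,
\begin{equation}\label{decay}
|u(n)|\leq C\eta^{-3}e^{-c|n|^\gamma}.
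\end{equation}
Then $\langle|X_H|_{\phi}^p\rangle(T)+\langle|\tilde X_H|_{\phi}^p\rangle(T)\leq C(\ln T)^{p/\gamma}$ for all $T\geq2$.
\end{lemma}

\begin{proof}
By \eqref{triv}, after enlarging $C$ we have \eqref{decay} for all $n$. Away from the spectrum we use the Combes--Thomas estimate \cite{CT73}: there is $\mu=\mu(d,c_1,C_1)>0$ such that
\begin{equation}\label{ct}
|G(z)(n,j)|\leq2e^{-\mu|n-j|}\quad\text{if }\dist(z,\sigma(H))\geq1 .
\end{equation}
To see this, let $W$ be multiplication by $x\mapsto e^{\mu\min(|x-j|,|n-j|)}$. By \eqref{hop} and Schur's test, for small $\mu$,
\begin{equation*}
\|WHW^{-1}-H\|\leq C_1\sum_{k\in\Z^d}e^{-c_1|k|}(e^{\mu|k|}-1)\leq\frac12 .
\end{equation*}
Since $\|G(z)\|\leq1$, this gives $\|WG(z)W^{-1}\|\leq2$. The $(n,j)$ entry yields \eqref{ct}.

For $t\geq0$, let $\Gamma$ be the positively oriented boundary of the rectangle $|\Re z|\leq K$, $-1\leq\Im z\leq\eta_0/(1+t)$. Then $|e^{-itz}|\leq e$ on $\Gamma$, and
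\begin{equation*}
(e^{-itH}\phi)(n)=-\frac1{2\pi i}\oint_\Gamma e^{-itz}(G(z)\phi)(n)\,dz .
\end{equation*}
Using \eqref{decay} on the top side and \eqref{ct} on the other three, we obtain
\begin{equation*}
|(e^{-itH}\phi)(n)|\leq C(1+t)^3e^{-c|n|^\gamma}.
\end{equation*}
Fix this $c$, and let $R=(6c^{-1}\ln T)^{1/\gamma}$. The sites $|n|\leq R$ contribute at most $R^p$ to the moment, by unitarity. Hence for all $t\geq0$,
\begin{align*}
\langle|X_H|_{\phi}^p\rangle(t)&\leq R^p+C(1+t)^6e^{-cR^\gamma}\sum_{|n|>R}|n|^pe^{-c|n|^\gamma}\\
&\leq C(\ln T)^{p/\gamma}+C\Bigl(\frac{1+t}{T}\Bigr)^6 .
\end{align*}
The last term is bounded uniformly in $T\geq2$, both at $t=T$ and after integration against $\frac2Te^{-2t/T}dt$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Fix $z\in\mathcal D$ and $n$ with $|n|$ large, and take $\Lambda_0$ and $N$ from the hypothesis. Put $M=\lfloor N^\xi\rfloor$ and $J=\lfloor N^{\varsigma-\xi}\rfloor$, and consider the shells
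\begin{equation*}
S_k=\{x:3kM<|x-n|\leq3kM+M\},\qquad k=0,1,\dots,J .
\end{equation*}
If $x$ belongs to one of them, every point of $B(x,M)$ is within distance
\begin{equation*}
(3J+2)M\leq3N^\varsigma+2N^\xi<N/5\leq|n|/50
\end{equation*}
of $n$. So this cube is disjoint from $\supp\phi$, and it lies in $\Lambda_0$ by \eqref{inside}.

Points of different shells are more than $2M$ apart. If each shell contained a point $x$ with $B(x,M)$ bad, then $\Lambda_0$ would contain $J+1>N^{\varsigma-\xi}$ pairwise disjoint bad cubes of size $M$, contrary to the sublinear bound property. Hence there is $k$ such that $B(x,M)$ is good for every $x\in S_k$.

Lemma \ref{cube} and \eqref{triv} give $\max_{S_k}|u|\leq C\eta^{-2}e^{-cM}$. Lemma \ref{shell} with $r=3kM$ then gives
\begin{equation*}
|u(n)|\leq C|n|^d\eta^{-3}e^{-cM}.
\end{equation*}
Since $M\geq\frac12(|n|/100)^\xi$, this implies \eqref{decay} with $\gamma=\xi$. Lemma \ref{dyn} completes the proof.
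\end{proof}

For the corollary, the good cubes are much smaller than the thickness of the shell. We therefore iterate Lemma \ref{cube}, in the usual form of a maximum principle.

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Fix $z\in\mathcal D$ and $n$ with $|n|$ large. Put $N=2|n|$, $L=\lfloor N^\theta\rfloor$ and $M=\lfloor N^\delta/24\rfloor$. The shells
\begin{equation*}
A_k=\{x:3kM<|x-n|\leq3(k+1)M\},\qquad 0\leq k\leq\lfloor N^{1-\delta}\rfloor,
\end{equation*}
are disjoint and lie within distance $6N^{1-\delta}M\leq|n|/2$ of $n$, hence in $[-N,N]^d$. By \eqref{sub}, some $A_k$ does not meet $\mathcal B_{N,L}(z)$. For every $x\in A_k$, the cube $B(x,L)$ is then strongly good. It is also disjoint from $\supp\phi$, because $\theta<1$.

Let $\rho(x)=\dist(x,\Z^d\setminus A_k)$ and $m=\sup_xe^{c_2\rho(x)/4}|u(x)|<\infty$. Since $\rho(x)\leq\rho(w)+|w-x|$, Lemma \ref{cube} gives, for $x\in A_k$ and $|n|$ large,
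\begin{equation*}
e^{c_2\rho(x)/4}|u(x)|\leq CL^de^{L^\sigma}m\sum_{|w-x|>L}e^{-c_2|w-x|/4}\leq\frac m2 .
\end{equation*}
For $x\notin A_k$ the left side is at most $\eta^{-1}$. Therefore $m\leq\eta^{-1}$.

On the middle third $S=\{x:(3k+1)M<|x-n|\leq(3k+2)M\}$ of $A_k$ we have $\rho\geq M$, so $\max_S|u|\leq\eta^{-1}e^{-c_2M/4}$. Lemma \ref{shell} now yields \eqref{decay} with $\gamma=\delta$, and Lemma \ref{dyn} applies.
\end{proof}

\section{Applications}

The applications in \cite[Section 4]{Liu23} proceed by verifying \eqref{sub}, so Corollary \ref{cor} can be used in each of them. As an illustration we recall the case of shifts on the circle, in any lattice dimension.

Let $H_0$ satisfy \eqref{hop} and commute with translations, let $v:\T\to\R$ be bounded, and set
\begin{equation*}
H_x=H_0+v(x+n\cdot\alpha)\delta_{nn'},\qquad x\in\T .
\end{equation*}
Here $\alpha\in\R^d$ satisfies $\dist(k\cdot\alpha,\Z)\geq\tau|k|^{-\kappa}$ for all $k\in\Z^d\setminus\{0\}$, with $\tau,\kappa>0$. We choose $K$ and $C_1$ independent of $x$. Denote by $X_L(z)$ the set of phases $x$ for which some $Q\in\mathcal E_L^0$ is not strongly good for $H_x$.

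\begin{theorem}\label{app}
Assume that there are $a,\zeta,L_0>0$ such that, for all $z\in\mathcal D$ and $L\geq L_0$, the set $X_L(z)$ is covered by at most $L^a$ arcs of length $e^{-L^\zeta}$. Then for every compactly supported $\phi$ and all $p,\varepsilon>0$ there is $C$, independent of $x$, such that
\begin{equation*}
\langle|X_{H_x}|_{\phi}^p\rangle(T)+\langle|\tilde X_{H_x}|_{\phi}^p\rangle(T)\leq C(\ln T)^{p+\varepsilon},\qquad T\geq2 .
\end{equation*}
\end{theorem}

\begin{proof}
Let $\theta>0$ be small and $L=\lfloor N^\theta\rfloor$. If $n\in\mathcal B_{N,L}(z)$, then $x+n\cdot\alpha\in X_L(z)$. For large $N$, the points $x+n\cdot\alpha$ with $|n|\leq N$ are separated by at least $\tau(2N)^{-\kappa}>e^{-L^\zeta}$, so each arc contains at most one of them. Thus \eqref{sub} holds with $\delta=1-a\theta$, uniformly in $x$. Choose $\theta$ so that $p/\delta\leq p+\varepsilon$ and apply Corollary \ref{cor}.
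\end{proof}

\begin{remark}
For non-constant analytic $v$ and small hopping, such a covering comes from the large deviation theorem of \cite{Liu22} and semi-algebraic approximation; see \cite[Section 4.3]{Liu23}. We have nothing to add to that model-dependent step.
\end{remark}

\end{document}
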